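\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{Dynamically Aggregating Information about Many Alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent must choose one of $n$ alternatives whose payoffs are linear in a vector of Gaussian attributes. Before choosing, she divides her attention over time among noisy sources. Optimal strategies are known when a single linear combination of the attributes determines the choice and their correlation is suitably restricted. We drop both restrictions and show that one myopic index rule is within logarithmic factors of every adaptive strategy, for every prior, menu and waiting cost. At any fixed additive accuracy, both its regret and its use of time are within a factor $O(\log n)$ of the optimum, whatever the number of sources. Under a deadline, $O(\log n)$ static convex problems give the same guarantee. Up to $\log\log n$, the factor on regret is the best possible for any method that consults the menu through polynomially many choice queries. We apply the results to (1) costly deliberation among many goods and (2) ranking and selection with correlated beliefs.
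\end{abstract}

\section{Introduction}

We ask how a decision-maker should gather information when she has many options to compare and many imperfect ways of learning about them. The options are described by unknown attributes with a joint normal distribution, and each attribute can be studied at a cost in time. For example:
\begin{itemize}
\item A health agency selects a treatment regimen, and can fund assays and trials that each bear on several regimens.
\item A firm selects a product design, and can survey customers about individual features.
\item An engineer selects the settings of a process, and can run noisy simulations whose results are correlated across settings.
\end{itemize}

\citet{LMS}, henceforth LMS, solve this problem when the decision depends on one linear combination of the attributes and the prior covariance matrix satisfies one of several conditions. They find that a single myopic strategy is optimal for all time preferences. They also point out that choice among three or more alternatives with separate unknown values lies outside their analysis. The obstacle is that the agent must then discover which comparisons matter. A source can be valuable mainly because it tells her which source to consult next, and a myopic rule seems unable to see such value.

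We show that the main lesson of LMS holds in the general problem, up to logarithmic factors. Assign each source a \emph{pivotal index}: its squared covariance with the payoff difference between two alternatives, summed over pairs of alternatives with weight equal to the density of a tie for first place. The rule is to attend to a source with the highest index. It uses only the current belief and the menu. In the LMS environment it selects the same sources as their optimal strategy.

Theorem~\ref{thm:uniform} compares this rule with an arbitrary adaptive strategy and an arbitrary stopping time. Fix an accuracy $\delta$ and let $L=\log(n/\delta)$. Given $O(L\log(1/\delta))$ times as much time, the rule has at most $O(L)$ times the competitor's expected regret, plus a fraction $\delta$ of the initial stakes. These factors do not involve the number of sources, their correlation, or the horizon. Theorem~\ref{thm:stages} shows that an agent with a deadline need not revise her attention continuously: $O(L\log(1/\delta))$ stages suffice, each solving a static variance minimization problem. Theorem~\ref{thm:lower} shows that a factor of order $\log n/\log\log n$ on regret is unavoidable for methods that examine the menu through polynomially many queries, even when they are given a polylogarithmic multiple of the time.

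The argument rests on an identity. Take any adaptive experiment, and replace the part of the state that it reveals by an independent draw. The alternative that is best in the resulting fictitious state is independent of the experiment's data. Yet its regret in the true state is exactly a weighted sum of the variances that the experiment removes, which the current pivotal indices bound from above. If these indices are small, a nearly optimal alternative is therefore independent of everything the experiment learns. Under a normal belief, nearly optimal alternatives tend to resemble one another, so the experiment cannot itself have found one. In this way the current indices limit what any forward-looking plan can accomplish.

\paragraph{Application 1: Costly Deliberation.} With a constant flow cost of time, as in \citet{FSS} and \citet{ChickFrazier}, the index also tells the agent when to stop: she quits as soon as no index exceeds the cost. This policy is within logarithmic factors of the optimum for any number of goods and any correlation, with no extra attention.

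\paragraph{Application 2: Ranking and Selection.} When observations come one at a time, as in \citet{FPD09}, a small change to the index gives a sampling rule that competes with the Bayes-optimal policy at every budget. This covers noisy Bayesian optimization on a finite domain with any positive definite kernel.

\subsection{Related Literature}

Our information technology is that of LMS, whose results include the two-alternative solutions of \citet{FPD08} and \citet{FSS}. Their conclusions are exact and ours are approximate, but we need neither a one-dimensional state nor any condition on correlation. The difficulty of exact solutions with more options is documented by \citet{ChickFrazier} and \citet{KVB}. See \citet{CLH} for a recent account of selection problems with sampling costs.

The leading myopic rule for correlated normal beliefs is the knowledge gradient. \citet{FPD09} prove its consistency and an additive bound on its suboptimality. \citet{WangPowell} obtain finite-time guarantees when the value of information is submodular, a property that fails in general \citep{RadnerStiglitz,FrazierPowell}. Other work on best-arm identification studies large-sample exponents \citep{Russo} or worst-case sample complexity \citep{MXJ}. Our benchmark is instead the best adaptive strategy for the given prior and the given finite horizon.

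Guarantees against that benchmark are known in other settings. \citet{GuhaMunagala} approximate the expected payoff, rather than the regret, when alternatives are independent. \citet{GKR} and \citet{CHK} allow correlation on a finite state space, with factors that grow with the logarithm of the number of states. For a discretized normal prior this logarithm is at least proportional to the number of sources. We know of no earlier logarithmic guarantee for the general model studied here.

The closest antecedent of our method is \citet{BLT}. To evaluate a Boolean function of independent bits, they query the most influential bit, measure progress by total influence, and bound the optimal strategy using the inequality of \citet{OSSS}. We follow this outline, with pivotal indices in the role of influences, and our resampling step is a Gaussian version of the idea behind that inequality. What is new is the exact identity of Lemma~\ref{lem:resample}, which accommodates correlated sources and gradual learning, and its conversion into a bound on regret with only a logarithmic loss. The conversion uses a perturbation argument related to work on near-maximizers of Gaussian fields \citep{Chatterjee,CCK}. Minimizing a weighted posterior variance is a classical design criterion \citep{ChalonerVerdinelli}, and our rule belongs to the family of stepwise uncertainty reduction rules whose consistency is studied by \citet{BBG}.

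\section{Model}\label{sec:model}

There are $K$ attributes $\theta=(\theta_1,\dots,\theta_K)'\sim\N(\mu,\Sigma)$, where $\Sigma$ is any positive definite matrix. At each time $t$ the agent picks attention levels $\beta_i(t)\ge0$ with $\sum_i\beta_i(t)\le1$, and observes
\[
dX_i(t)=\beta_i(t)\,\theta_i\,dt+\sqrt{\beta_i(t)}\,dW_i(t),\qquad i=1,\dots,K,
\]
where the $W_i$ are independent Brownian motions. A \emph{strategy} chooses $\beta(t)$ from past observations and, possibly, independent randomization. As in LMS, we consider strategies for which these equations have a solution. Let $\F_t$ be the agent's information and $q(t)=\int_0^t\beta(x)\,dx$ her cumulative attention. Her belief at time $t$ is $\N(m_t,P_t)$, where
\[
P_t=(\Sigma^{-1}+\diag q(t))^{-1},\qquad m_t=P_t(\Sigma^{-1}\mu+X(t)).
\]

The \emph{menu} has $n\ge2$ alternatives, and alternative $a$ pays
\[
v_a(\theta)=b_a+\alpha_a'\theta .
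\]
The intercepts $b_a$ and weight vectors $\alpha_a$ are arbitrary, except that the $\alpha_a$ are distinct. Write $u(\theta)=\max_av_a(\theta)$, and let $a^*=a^*(\theta)$ be the maximizer, which is almost surely unique. Let $d\le n-1$ be the dimension of the span of the differences $\alpha_a-\alpha_{a'}$. The case $d=1$ corresponds to LMS. Best-arm identification is the case $n=K$ and $v_a=\theta_a$.

A \emph{plan} $\pi$ consists of a strategy, an almost surely finite stopping time $\tau$, and an $\F_\tau$-measurable choice $\hat a$. Its \emph{regret} is
\[
R(\pi)=\E[u(\theta)-v_{\hat a}(\theta)].
\]
A \emph{waiting cost} is any non-decreasing function $c:[0,\infty)\to[0,\infty]$. Maximizing $\E[v_{\hat a}(\theta)-c(\tau)]$ is the same as minimizing the \emph{loss} $R(\pi)+\E c(\tau)$, whose infimum we denote by $\mathrm{OPT}(c)$. We write $R^*(T)$ for the infimum of regret over plans with $\tau\le T$.

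We measure the initial stakes by the expected range of payoff surprises,
\[
\Delta=\E\Big[\max_{a,a'}\,(\alpha_a-\alpha_{a'})'(\theta-\mu)\Big].
\]
Throughout, $\delta\in(0,1/3]$ is an accuracy level, $C$ denotes a universal constant that may change between statements, and
\[
L=\min\{d,\log n\}+\log(1/\delta).
\]
This is at most the value $\log(n/\delta)$ used in the introduction.

\section{Main Results}

We define the index in Section~\ref{sec:index} and state the three theorems in Sections~\ref{sec:uniform}--\ref{sec:lower}. Section~\ref{sec:explain} explains them, and the proofs are in the appendix.

\subsection{The Pivotal Index}\label{sec:index}

At a belief $\N(m,P)$, let $F(m,P)=\E u(\theta)$ be the expected payoff under perfect information. Let $H=\nabla_m^2F(m,P)$ be its Hessian, which is positive semi-definite because $u$ is convex.

\begin{definition}\label{def:index}
The \emph{pivotal index} of source $i$ is $\lambda_i=[PHP]_{ii}$. Write $\bar\lambda=\max_i\lambda_i$. An \emph{index strategy} is a strategy for which $\sum_i\beta_i(t)\lambda_i(t)\ge\bar\lambda(t)/2$ at almost every time.
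\end{definition}

Any strategy that gives all its attention to sources of highest index qualifies. The factor $1/2$ also admits a strategy that switches only finitely often in finite time: attend to a source of highest index, and switch when its index falls to half of the current maximum.

To interpret the index, discard alternatives that are never uniquely best. Let $\nu_{aa'}$ be the density of $v_a-v_{a'}$ at zero, multiplied by the probability that both alternatives are optimal given that they tie. The divergence theorem gives $H=\sum_{\{a,a'\}}\nu_{aa'}(\alpha_a-\alpha_{a'})(\alpha_a-\alpha_{a'})'$, so that
\[
\lambda_i=\sum_{\{a,a'\}}\nu_{aa'}\,\Cov(\theta_i,\,v_a-v_{a'})^2 .
\]
The agent thus evaluates a source as if she knew that the decision will be close, without knowing between which two alternatives. The proofs do not use this formula.

\begin{example}[One-Dimensional State]\label{ex:one}
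Suppose that all differences $\alpha_a-\alpha_{a'}$ are multiples of one vector $\alpha$, and let $\omega=\alpha'\theta$. Then $H$ is a positive multiple of $\alpha\alpha'$. Hence $\lambda_i$ is proportional to $\Cov(\theta_i,\omega)^2$, the rate at which source $i$ reduces the variance of $\omega$. The optimal strategy of LMS attends only to sources that maximize this rate, so it is an index strategy.
\end{example}

\begin{example}[Independent Goods]\label{ex:independent}
Suppose that $v_a=\theta_a$ and $\Sigma$ is diagonal. Let $f_a$ be the posterior density of $\theta_a$ and $f_{-a}$ that of $\max_{a'\ne a}\theta_{a'}$. Then
\[
\lambda_a=P_{aa}^2\int f_a(y)f_{-a}(y)\,dy .
\]
With two goods the two integrals coincide, and the index points to the more uncertain good. With three or more goods they differ, so attention responds to the estimated values as well.
\end{example}

\subsection{A Guarantee for All Waiting Costs}\label{sec:uniform}

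\begin{theorem}\label{thm:uniform}
Fix any prior, any menu and any index strategy, and let $s=CL\log(1/\delta)$. For every plan $\pi$, with stopping time $\tau$, the index strategy has a stopping time $\hat\tau$ such that
\[
\Prob(\hat\tau>st)\le2\,\Prob(\tau>t)\qquad\text{for all }t\ge0,
\]
and such that choosing the alternative with the highest posterior mean at $\hat\tau$ has regret at most
\[
CL\cdot R(\pi)+\delta\Delta .
\]
\end{theorem}

The index strategy depends on neither $\pi$ nor $\delta$. As in LMS, the allocation of attention can therefore be settled without knowing the agent's time preferences, which enter only through the stopping rule.

\begin{corollary}\label{cor:cost}
\begin{enumerate}
\item[(a)] For every $T$, the regret of an index strategy at time $sT$ is at most $CL\cdot R^*(T)+\delta\Delta$.
\item[(b)] For every waiting cost $c$, an agent who follows an index strategy with an attention budget of $s$ has loss at most $CL\cdot\mathrm{OPT}(c)+\delta\Delta$, after optimizing over stopping rules.
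\end{enumerate}
\end{corollary}

For comparison, an agent with an attention budget of $K$ can imitate any plan by watching all sources at once. Theorem~\ref{thm:uniform} removes all dependence on $K$. In best-arm identification, for fixed $\delta$, it lowers the required budget from $n$ to $O(\log n)$, at the price of a factor $O(\log n)$ on regret.

\subsection{A Short Sequence of Static Problems}\label{sec:stages}

For $q\in\mathbb{R}_+^K$ write $P^q=(P^{-1}+\diag q)^{-1}$. Let $\mathcal{Q}\subset\mathbb{R}^K_+$ be any non-empty compact set, and let $R^*(\mathcal{Q})$ be the infimum of regret over plans whose total attention $q(\tau)$ always lies in $\mathcal{Q}$. A deadline corresponds to $\mathcal{Q}=\{q\ge0:\sum_iq_i\le T\}$. Other sets describe fixed costs, indivisible observations, or limits on the number of sources used.

The \emph{stage strategy} repeats one step: at the current belief, acquire an allocation that solves
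\begin{equation}\label{eq:static}
\min_{q\in\mathcal{Q}}\ \tr(HP^q).
\end{equation}
The objective is a weighted sum of posterior variances and is convex in $q$.

When the menu is large, one would like to compute $H$ without listing the alternatives. A \emph{choice query} submits a vector $y\in\mathbb{R}^K$ and receives the coefficients of an alternative that maximizes $v_a(y)$, with ties broken by a fixed order on the menu.

\begin{theorem}\label{thm:stages}
Fix any prior, any menu and any $\mathcal{Q}$.
\begin{enumerate}
\item[(a)] After $\lceil CL\log(1/\delta)\rceil$ stages, the stage strategy has regret at most $CL\cdot R^*(\mathcal{Q})+\delta\Delta$.
\item[(b)] The same holds if, in each stage, $H$ is replaced by a positive semi-definite estimate formed from at most $C(KL/\delta)^2$ choice queries.
\end{enumerate}
\end{theorem}

The benchmark may revise its attention at every instant. The stage strategy revises it a logarithmic number of times, and this number does not grow with the deadline.

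\subsection{The Logarithmic Factor Is Needed}\label{sec:lower}

A \emph{$Q$-query method} knows the prior but learns about the menu only through choice queries. It may randomize, and may interleave queries and observations in any way. Whatever answers it receives, it makes at most $Q$ queries and finally chooses an alternative that some query returned. We place no limit on its computation.

\begin{theorem}\label{thm:lower}
Let $n\ge C$ and $1\le s\le n^{1/100}$. There exist $K,T\le Cs^2\log^4n$ for which the following holds under the prior $\N(0,I_K)$. For every $1\le Q\le n^{1/100}$ and every $Q$-query method that stops by time $sT$, there is a menu of at most $n$ alternatives on which the method has regret at least $\Delta/6$, while
\[
R^*(T)\le C\,\frac{\log(Q\log n)}{\log n}\,\Delta .
\]
\end{theorem}

Suppose a method guarantees regret at most $\rho R^*(T)+\Delta/12$. Suppose also that $s$ is polynomial in $\log n$, and that the number of queries is polynomial in $K$, $T$ and $\log n$. Theorem~\ref{thm:lower} then forces $\rho=\Omega(\log n/\log\log n)$, while Theorem~\ref{thm:stages}(b) attains $\rho=O(\log n)$. The lower bound needs no complexity-theoretic assumption.

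\section{Explanation of Results}\label{sec:explain}

\subsection{Measuring Progress}

The agent's current expected regret is a poor guide to where she should look. When one alternative is strictly ahead, a moment of attention almost never changes her choice, so every source has marginal value zero. We track instead
\[
\Phi=\tr(HP).
\]
This is the regret from choosing each alternative with its posterior probability of being best, as in \citet{Thompson}, and we call it the \emph{matching regret}. It is at least the regret of the optimal choice. Moreover, $H$ is a local martingale under every strategy, so attention to source $i$ lowers $\Phi$ at expected rate exactly $\lambda_i$ (Lemma~\ref{lem:phi}).

\subsection{Current Indices Bound All Plans}

It remains to rule out beliefs at which every source makes slow progress, although some elaborate plan would quickly reach a good decision.

\begin{proposition}\label{prop:key}
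Let $\N(m,P)$ be a belief with $0\prec P\preceq\Sigma$, and run any plan with $\theta$ drawn from this belief. If the plan has regret $r$ and stops by time $T$ with probability at least $1/2$, then
\[
\Phi\le384L\,(r+T\bar\lambda)+5\delta\Delta ,
\]
where $\Phi$ and $\bar\lambda$ are evaluated at $\N(m,P)$.
\end{proposition}

The proof produces two good alternatives. One is the plan's choice $\hat a$, whose regret is $r$. The other, $\tilde a$, comes from resampling what the plan has learned by time $T$. It is distributed like $a^*$, it is independent of the plan's data, and its regret is at most $T\bar\lambda$.

Two alternatives with low regret must have similar weight vectors on average. Otherwise a small random perturbation of the state would raise the larger of their two payoffs, and with it $\E u(\theta)$. This is impossible for a perturbation that preserves the distribution of $\theta$. But if $\hat a$ is similar to an \emph{independent} copy of $a^*$, then there was little uncertainty about the decision to begin with, and $\Phi$ is small. The factor $L$ enters through a bound on the largest standardized payoff difference.

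Theorem~\ref{thm:uniform} follows by applying Proposition~\ref{prop:key} at each belief the index strategy reaches. At such a belief, either the competing plan has regret of order at least $\Phi/L$, or it is likely to run past time $T$, or the index strategy is reducing $\Phi$ at a proportional rate of order at least $1/(LT)$.

\subsection{Where the Loss Comes From}

The index is built from alternatives that might be best. A planner who sees the whole menu can instead settle for a group of alternatives that rarely contains the best one, but is cheap to study and contains one that is nearly as good. The maximum of $n$ independent standard normal payoffs is about $\sqrt{2\log n}$, and keeping only a fraction $1/Q$ of them lowers it by about $\log Q/\sqrt{2\log n}$. Theorem~\ref{thm:lower} hides such a group in a large menu.

\section{Applications}

\subsection{Application 1: Costly Deliberation}

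Suppose that time costs $c>0$ per unit. With two independent and identically distributed goods, this is the endogenous attention model of \citet{FSS}. Consider the following complete policy: use an index strategy, stop at the first time that $\bar\lambda\le c$, and choose the alternative with the highest posterior mean.

\begin{proposition}\label{prop:linear}
For every prior, every menu and every $c>0$, this policy has loss at most
\[
CL\log(1/\delta)\cdot\mathrm{OPT}(c)+\delta\Delta .
\]
\end{proposition}

Here the agent has the same attention budget as the benchmark. The policy does not depend on $\delta$, so we may take $\delta=\mathrm{OPT}(c)/(3\Delta)$ and obtain a purely multiplicative guarantee of order $\log^2(3n\Delta/\mathrm{OPT}(c))$. For independent goods, the policy requires only the one-dimensional integrals of Example~\ref{ex:independent}.

\subsection{Application 2: Ranking and Selection}

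Suppose that in each period the agent picks one source $i$ and observes $\theta_i+\N(0,1)$. Unequal noise variances can be absorbed by rescaling the attributes and the weights, so this includes the model of \citet{FPD09}. Let $\kappa=\max_i\Sigma_{ii}$ be the largest signal-to-noise ratio of a single observation.

\begin{proposition}\label{prop:discrete}
Suppose the agent always picks a source that maximizes $\lambda_i/(1+P_{ii})$. For every $T\ge1$, her regret after $\lceil C(1+\kappa)L\log(1/\delta)\,T\rceil$ observations is at most $CL\cdot R^*(T)+\delta\Delta$.
\end{proposition}

Every policy that takes $T$ observations is a plan with deadline $T$, so $R^*(T)$ is at most the regret of the Bayes-optimal sampling policy. The comparison holds for each kernel separately. It involves neither smoothness nor a bound on information gain.

\section{Discussion}

With Gaussian attributes and linear payoffs, planning ahead is worth at most logarithmic factors, however the sources are correlated and whatever the cost of waiting. The exact optimal strategy remains unknown, and our constants are too large to give useful numerical bounds for small menus. We close with three further limits of the results.

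\smallskip
\textbf{Time.} Theorem~\ref{thm:lower} concerns the factor on regret. We have not shown that the factor $L\log(1/\delta)$ on time, or the additive term, is necessary.

\smallskip
\textbf{Explicit Menus.} Theorem~\ref{thm:lower} does not restrict an algorithm that reads all $n$ alternatives. Whether such an algorithm can do substantially better in polynomial time is open.

\smallskip
\textbf{Preferences.} LMS allow discounting and payoffs that are non-linear in their one-dimensional state. We use an additive waiting cost, and we use linearity of payoffs to make $u$ convex. Our results do not cover those other preferences.

\appendix

\section{Preliminaries}

\subsection{Standard Facts}

Under any strategy, the likelihood of the observations up to a finite stopping time is proportional to $\exp(\theta'X-\frac12\theta'\diag(q)\theta)$. So if a plan is run unchanged with $\theta$ drawn from another belief $\N(m,P)$, the posterior is normal with covariance $P^q$. The posterior mean is a continuous martingale with
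\begin{equation}\label{eq:filter}
d\langle m\rangle_t=-dP_t=P_t\diag(\beta(t))P_t\,dt .
\end{equation}
See \citet{LiptserShiryaev}. We also use the following facts \citep{BLM,AdlerTaylor}.
\begin{enumerate}
\item[(G1)] If $\E e^{yY_j}\le e^{y^2v/2}$ for all $y>0$ and $j\le N$, then $\E\max_jY_j\le\sqrt{2v\log N}$.
\item[(G2)] If $f$ is $1$-Lipschitz and $Z$ is a standard normal vector, then $\Prob(f(Z)>\E f(Z)+y)\le e^{-y^2/2}$ for $y\ge0$, and $f(Z)$ has variance at most one.
\item[(G3)] Let $M(N)$ be the expected maximum of $N$ independent standard normal variables. If $N$ jointly normal standard variables have pairwise correlations at most $\gamma\in[0,1]$, their expected maximum is at least $\sqrt{1-\gamma}\,M(N)$. This is a case of the Sudakov--Fernique inequality.
\item[(G4)] For large $N$, $M(N)\ge\sqrt{2\log N}-C\log\log N/\sqrt{\log N}$.
\end{enumerate}

Throughout the appendix, $\Lambda=384L$. We prove the upper bounds with additive term $C\delta\Delta$. Replacing $\delta$ by $\delta/C$ then gives the stated forms, since this changes $L$ and $\log(1/\delta)$ by at most constant factors.

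\subsection{Matching Regret}

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(a)] At any belief $\N(m,P)$ with $P\succ0$,
\[
H=\E[\alpha_{a^*}(\theta-m)']P^{-1},\qquad \Phi=\E[\alpha_{a^*}'(\theta-m)]\ge\E u(\theta)-u(m)>0 .
\]
At the prior, $\Phi\le\Delta$.
\item[(b)] If a fixed allocation $q$ is acquired at this belief, the expected new value of $\Phi$ is $\tr(HP^q)$. Moreover, $\tr(H(P-P^q))\le\sum_iq_i\lambda_i$.
\item[(c)] Under any strategy, $\Phi_t+\int_0^t\sum_i\beta_i\lambda_i\,dx$ is a continuous local martingale.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $u$ is Lipschitz with gradient $\alpha_{a^*}$ almost everywhere, so $\nabla_mF=\E\alpha_{a^*}$. Differentiating the normal density gives the formula for $H$, and taking the trace of $HP$ gives the formula for $\Phi$. Next, $\alpha_{a^*}'(\theta-m)=u(\theta)-v_{a^*}(m)\ge u(\theta)-u(m)$. Jensen's inequality is strict because $u$ is not affine and $\theta$ has full support. Finally, $\Phi=\E[(\alpha_{a^*}-\alpha_a)'(\theta-m)]$ for any fixed $a$, which is at most $\Delta$ at the prior.

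(b) The new mean is $m+Y$ with $Y\sim\N(0,P-P^q)$, and $F(m,P)=\E F(m+Y,P^q)$. Differentiating twice in $m$ shows that the new Hessian has expectation $H$. This gives the first claim. For the second, let $J=P^{1/2}\diag(q)P^{1/2}$. Since $I-(I+J)^{-1}\preceq J$, we have $P-P^q\preceq P\diag(q)P$. Now take the trace against $H\succeq0$.

(c) The function $F$ is smooth on $\{P\succ0\}$. It satisfies the heat equation: its derivative with respect to $P$ in a symmetric direction $G$ is $\frac12\tr(G\nabla_m^2F)$. Each entry of $H$ satisfies the same equation. By \eqref{eq:filter} and It\^o's formula, $H_t$ is therefore a local martingale. Since $P_t$ has finite variation,
\[
d\Phi_t=\tr(P_t\,dH_t)+\tr(H_t\,dP_t)=\tr(P_t\,dH_t)-\sum_i\beta_i\lambda_i\,dt .\qedhere
\]
\end{proof}

By part (a), choosing the highest posterior mean at a stopping time $\tau$ has regret at most $\E\Phi_\tau$. Part (a) also gives $H\ne0$, and hence $\bar\lambda>0$.

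The switching strategy described after Definition~\ref{def:index} is well defined. To see this, realize source $i$ as $\theta_iq_i+W_i(q_i)$. Along each sample path the ratios $\lambda_i/\bar\lambda$ are then uniformly continuous functions of $q$ on bounded sets. One of them must fall from $1$ to $1/2$ between consecutive switches, so switches cannot accumulate in finite time.

\section{Proof of Proposition \ref{prop:key}}

Fix a belief $\N(m,P)$ with $0\prec P\preceq\Sigma$, and let $\theta$ have this distribution. Write $\|x\|=\sqrt{x'Px}$ and
\[
w=2\sqrt{\min\{d,\log n\}}+\sqrt{2\log(1/\delta)} .
\]
Then $1\le w^2\le6L$. Let $\bar\sigma$ be the largest prior standard deviation of a payoff difference $v_a-v_{a'}$. We have $\|\alpha_a-\alpha_{a'}\|\le\bar\sigma\le\sqrt{\pi/2}\,\Delta$. Below, a \emph{random alternative} may depend in any way on the other random variables.

\subsection{A Maximal Inequality}

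\begin{lemma}\label{lem:max}
If $\zeta\sim\N(0,P)$ and $e,e'$ are random alternatives, then
\[
\E|(\alpha_e-\alpha_{e'})'\zeta|\le w\,\E\|\alpha_e-\alpha_{e'}\|+\delta\Delta .
\]
\end{lemma}

\begin{proof}
Let $Z^*=\max_{a\ne a'}(\alpha_a-\alpha_{a'})'\zeta/\|\alpha_a-\alpha_{a'}\|$. This is a maximum of fewer than $n^2$ standard normal variables, so $\E Z^*\le2\sqrt{\log n}$ by (G1). It is also at most the length of the projection of $P^{-1/2}\zeta$ on a $d$-dimensional subspace, so $\E Z^*\le\sqrt d$. It is a $1$-Lipschitz function of $P^{-1/2}\zeta$. With $x=\sqrt{2\log(1/\delta)}\ge\sqrt{\pi/2}$, fact (G2) gives
\[
\E(Z^*-w)_+\le\int_x^\infty e^{-y^2/2}\,dy\le\delta/x .
\]
The lemma follows from $|(\alpha_e-\alpha_{e'})'\zeta|\le w\|\alpha_e-\alpha_{e'}\|+\bar\sigma(Z^*-w)_+$.
\end{proof}

\subsection{Resampling What Was Learned}

\begin{lemma}\label{lem:resample}
Let $\G$ be a $\sigma$-field such that, given $\G$, $\theta$ is normal with mean $\hat m$ and covariance $V\preceq P$, both possibly random. On an extended probability space there is a vector $\tilde\theta\sim\N(m,P)$, independent of $\G$, such that $\tilde a=a^*(\tilde\theta)$ satisfies
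\[
\E[u(\theta)-v_{\tilde a}(\theta)]=\tr\big(H\,\E[P-V]\big).
\]
\end{lemma}

\begin{proof}
Let $Z$ be a standard normal vector independent of $(\theta,\G)$, and put
\[
Y=(P-V)^{1/2}Z,\qquad\tilde\theta=m+(\theta-\hat m)+Y .
\]
Given $\G$, the vectors $\theta-\hat m$ and $Y$ are independent and centered normal, with covariances $V$ and $P-V$. So the conditional law of $\tilde\theta$ is $\N(m,P)$, which proves that $\tilde\theta$ is independent of $\G$. The normal regression formula also gives
\[
\E[Y\mid\G,\tilde\theta]=(P-V)P^{-1}(\tilde\theta-m).
\]
Since $\E u(\theta)=\E u(\tilde\theta)=\E v_{\tilde a}(\tilde\theta)$, we have
\[
\E[u(\theta)-v_{\tilde a}(\theta)]=\E[\alpha_{\tilde a}'(\tilde\theta-\theta)]=\E[\alpha_{\tilde a}'(m-\hat m)]+\E[\alpha_{\tilde a}'Y].
\]
The first term vanishes because $\tilde a$ is independent of $\hat m$ and $\E\hat m=m$. Because $V$ is independent of $\tilde\theta$, the second term equals
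\[
\tr\big(\E[P-V]\;P^{-1}\,\E[(\tilde\theta-m)\alpha_{\tilde a}']\big).
\]
By Lemma~\ref{lem:phi}(a), $P^{-1}\E[(\tilde\theta-m)\alpha_{\tilde a}']=H'=H$.
\end{proof}

\subsection{Good Alternatives Resemble the Best One}

\begin{lemma}\label{lem:stable}
If $e$ is a random alternative and $r=\E[u(\theta)-v_e(\theta)]$, then
\[
w\,\E\|\alpha_e-\alpha_{a^*}\|\le16w^2r+\frac{\Phi}{8}+\frac{\delta\Delta}{16}.
\]
\end{lemma}

\begin{proof}
Write $D=\E\|\alpha_e-\alpha_{a^*}\|$, where $a^*=a^*(\theta)$. Let $\epsilon=1/(12w)$ and $\eta=1-\sqrt{1-\epsilon^2}$, so that $\eta\le0.51\epsilon^2$. Take $\zeta\sim\N(0,P)$ independent of $(\theta,e)$, and set
\[
\theta^\circ=\theta-\eta(\theta-m)+\epsilon\zeta .
\]
Then $\theta^\circ\sim\N(m,P)$. We will take expectations in the pointwise inequality
\begin{equation}\label{eq:two}
2u(\theta^\circ)\ge v_{a^*}(\theta^\circ)+v_e(\theta^\circ)+|v_e(\theta^\circ)-v_{a^*}(\theta^\circ)| .
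\end{equation}
The left side has expectation $2F$, where $F=\E u(\theta)$. By Lemma~\ref{lem:phi}(a), $\E v_{a^*}(\theta^\circ)=F-\eta\Phi$. By Lemma~\ref{lem:max},
\[
\E v_e(\theta^\circ)=F-r-\eta\,\E[\alpha_e'(\theta-m)]\ge F-r-\eta(\Phi+wD+\delta\Delta).
\]
Given $(\theta,e)$, the difference $v_e(\theta^\circ)-v_{a^*}(\theta^\circ)$ is normal with standard deviation $\epsilon\|\alpha_e-\alpha_{a^*}\|$. The last term in \eqref{eq:two} therefore has expectation at least $\epsilon\sqrt{2/\pi}\,D$. Combining these bounds,
\[
\big(\epsilon\sqrt{2/\pi}-\eta w\big)D\le r+\eta(2\Phi+\delta\Delta).
\]
The coefficient of $D$ is at least $\epsilon(0.797-0.51/12)\ge3\epsilon/4=1/(16w)$. Multiply by $16w^2$, and use $16w^2\eta\le16\cdot0.51/144<1/16$.
\end{proof}

\subsection{Combining the Steps}

\begin{lemma}\label{lem:key}
Let $\G$ and $V$ be as in Lemma~\ref{lem:resample}. Let $B\in\G$ have probability at least $1/2$, and let $\hat a$ be a $\G$-measurable alternative. Put $r=\E[\one_B(u(\theta)-v_{\hat a}(\theta))]$ and $g=\tr(H\,\E[P-V])$. Then
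\[
\Phi\le\Lambda(r+g)+5\delta\Delta .
\]
\end{lemma}

\begin{proof}
Take $\tilde\theta$ and $\tilde a$ from Lemma~\ref{lem:resample}. Since $\tilde\theta$ is independent of $(\one_B,\hat a)$,
\[
\Prob(B)\,\Phi=\E\big[\one_B(\alpha_{\tilde a}-\alpha_{\hat a})'(\tilde\theta-m)\big]\le w\,\E\big[\one_B\|\alpha_{\tilde a}-\alpha_{\hat a}\|\big]+\delta\Delta .
\]
The inequality is Lemma~\ref{lem:max}, applied to $\tilde a$ and the alternative that equals $\hat a$ on $B$ and $\tilde a$ elsewhere. Now let $e$ equal $\hat a$ on $B$ and $a^*(\theta)$ elsewhere. Then
\[
\one_B\|\alpha_{\tilde a}-\alpha_{\hat a}\|\le\|\alpha_{\tilde a}-\alpha_{a^*}\|+\|\alpha_e-\alpha_{a^*}\| .
\]
The regret of $e$ is $r$, and the regret of $\tilde a$ is $g$. Applying Lemma~\ref{lem:stable} to each gives
\[
\frac\Phi2\le16w^2(r+g)+\frac\Phi4+\frac98\,\delta\Delta .
\]
The claim follows because $64w^2\le\Lambda$.
\end{proof}

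To prove Proposition~\ref{prop:key}, let $\G$ be the plan's information at time $\tau\wedge T$ and let $B=\{\tau\le T\}$. Use the plan's choice on $B$ and any fixed alternative elsewhere. Realized regret is non-negative, so the regret incurred on $B$ is at most the plan's total regret. Here $V=P^q$ with $q=q(\tau\wedge T)$ and $\sum_iq_i\le T$, so Lemma~\ref{lem:phi}(b) gives $g\le T\bar\lambda$. Now apply Lemma~\ref{lem:key}. \qed

\section{Proof of Theorem \ref{thm:uniform}}\label{appx:uniform}

Summarize the competing plan $\pi$ by the functions
\[
R_\pi(\theta)=\E[u(\theta)-v_{\hat a}(\theta)\mid\theta],\qquad G_T(\theta)=\Prob(\tau>T\mid\theta).
\]
From here on, $\F_t$, $\Phi_t$ and $\bar\lambda(t)$ refer to the index strategy. Define
\[
r_t=\E[R_\pi(\theta)\mid\F_t],\qquad p^T_t=\E[G_T(\theta)\mid\F_t].
\]
These are non-negative martingales. They are continuous, because they are integrals against $\N(m_t,P_t)$ of functions with at most linear growth. They equal the regret of $\pi$, and its probability of running past $T$, when $\theta$ is drawn from $\N(m_t,P_t)$. Since $P_t\preceq\Sigma$, Proposition~\ref{prop:key} gives
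\begin{equation}\label{eq:pathwise}
p^T_t\le\tfrac12\quad\Longrightarrow\quad\Phi_t\le\Lambda\big(r_t+T\bar\lambda(t)\big)+5\delta\Delta .
\end{equation}

Let $A_t=\int_0^t\Phi_x^{-1}\sum_i\beta_i\lambda_i\,dx$, which is finite because $\Phi$ is continuous and positive. By Lemma~\ref{lem:phi}(c), $e^{A_t}\Phi_t$ is a non-negative local martingale, and hence a supermartingale. Define
\[
\hat\tau=\inf\big\{t:\ \Phi_t\le2\Lambda r_t+10\delta\Delta\ \text{ or }\ A_t\ge\log(1/\delta)\big\}.
\]

\emph{Time.} Fix $T>0$, and consider the event that $p^T_t\le1/2$ for all $t$. For $t<\hat\tau$ we have $\Lambda r_t+5\delta\Delta<\Phi_t/2$, so \eqref{eq:pathwise} gives $\bar\lambda(t)\ge\Phi_t/(2\Lambda T)$. By the definition of an index strategy, $A_t$ then grows at rate at least $1/(4\Lambda T)$ until $\hat\tau$. On this event, therefore, $\hat\tau\le4\Lambda\log(1/\delta)T$. The maximal inequality for non-negative martingales yields
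\begin{equation}\label{eq:tail}
\Prob\big(\hat\tau>4\Lambda\log(1/\delta)T\big)\le\Prob\Big(\sup_tp^T_t>\tfrac12\Big)\le2\,\Prob(\tau>T).
\end{equation}
Letting $T\downarrow0$ covers $T=0$, and letting $T\to\infty$ shows that $\hat\tau$ is almost surely finite.

\emph{Regret.} By continuity, one of the two stopping conditions holds at $\hat\tau$. In either case,
\[
\Phi_{\hat\tau}\le2\Lambda r_{\hat\tau}+10\delta\Delta+\delta e^{A_{\hat\tau}}\Phi_{\hat\tau}.
\]
Optional stopping and $\Phi_0\le\Delta$ now give
\begin{equation}\label{eq:regret}
\E\Phi_{\hat\tau}\le2\Lambda R(\pi)+11\delta\Delta .
\end{equation}
The regret at $\hat\tau$ is at most $\E\Phi_{\hat\tau}$, so the theorem follows. \qed

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
If $\tau\le T$, then $\hat\tau\le sT$ almost surely, and continuing until $sT$ cannot raise the regret of the optimal choice. This proves (a). For (b), an agent with budget $s$ stops at calendar time $\hat\tau/s$. Each set $\{t:c(t)>y\}$ is empty or a half-line, and the tail bound extends to closed half-lines by taking limits. Integrating over $y$ gives $\E c(\hat\tau/s)\le2\,\E c(\tau)$. Now take the infimum over $\pi$.
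\end{proof}

\section{Proof of Theorem \ref{thm:stages}}

(a) Fix a plan $\pi$ with $q(\tau)\in\mathcal{Q}$. Consider the belief $\N(m,P)$ after $j$ stages. Let $\Phi_j$ be its matching regret, let $r_j$ be the expectation of $R_\pi(\theta)$ under it, and let $g_j=\max_{q\in\mathcal{Q}}\tr(H(P-P^q))$. Apply Lemma~\ref{lem:key} at this belief, with $\G$ the final information of $\pi$ and $B$ the whole space. Every realization of $V$ is $P^q$ for some $q\in\mathcal{Q}$, so $g\le g_j$ and
\[
\Phi_j\le\Lambda(r_j+g_j)+5\delta\Delta .
\]
By Lemma~\ref{lem:phi}(b), $\E\Phi_{j+1}=\E\Phi_j-\E g_j$. Also $\E r_j=R(\pi)$. Writing $y=\Lambda R(\pi)+5\delta\Delta$, we obtain
\begin{equation}\label{eq:recursion}
\E\Phi_{j+1}-y\le(1-1/\Lambda)(\E\Phi_j-y).
\end{equation}
Hence $\E\Phi_j\le y+e^{-j/\Lambda}\Delta$, which is at most $y+\delta\Delta$ once $j\ge\Lambda\log(1/\delta)$. Take the infimum over $\pi$.

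(b) At the belief $\N(m,P)$, query $m$ to obtain an alternative $a_0$. Draw independent standard normal vectors $Z_1,\dots,Z_N$, and query $m+P^{1/2}Z_l$ to obtain $a_l$. By Lemma~\ref{lem:phi}(a), the matrix
\[
\hat S=\frac1N\sum_{l=1}^NP^{1/2}(\alpha_{a_l}-\alpha_{a_0})Z_l'
\]
has mean $S=P^{1/2}HP^{1/2}$. In the Frobenius norm, $\E\|\hat S-S\|_F^2\le K\bar\sigma^2/N$. Project $\hat S$ on the convex cone of symmetric positive semi-definite matrices, and call the result $\hat S_+$. The cone contains $S$, so projection does not increase the error. Put $\hat H=P^{-1/2}\hat S_+P^{-1/2}$.

For every $q$ we have $0\preceq P^{-1/2}P^qP^{-1/2}\preceq I$, and so
\[
|\tr((\hat H-H)P^q)|\le\sqrt K\,\|\hat S-S\|_F .
\]
Solving \eqref{eq:static} with $\hat H$ therefore misses the true minimum by at most $2K\bar\sigma/\sqrt N\le3K\Delta/\sqrt N$ in expectation. With $N=\lceil(3K\Lambda/\delta)^2\rceil$, this is at most $\delta\Delta/\Lambda$. Thus \eqref{eq:recursion} holds with $y+\delta\Delta$ in place of $y$, and the argument ends as before. The final choice takes one more query, at the posterior mean. \qed

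\section{Proof of Theorem \ref{thm:lower}}

Throughout this section, $n$ exceeds a sufficiently large universal constant. Set
\[
\ell=\log n,\quad\gamma=\frac1{128s\ell},\quad k=\lceil6s\ell^3\rceil,\quad h=\lceil2e/\gamma\rceil,\quad K=kh,\quad T=k\ell .
\]

\subsection{The Menu}

Divide the sources into $k$ blocks of size $h$. Every alternative has intercept zero and uses exactly one source from each block, with weight $\pm k^{-1/2}$. Each payoff is therefore standard normal. We draw two groups independently of each other.
\begin{itemize}
\item There are $n_0=\lceil n/2\rceil$ \emph{ordinary} alternatives. All of their sources and signs are independent and uniform.
\item There are $n_1=\lfloor n/(Q\ell)\rfloor$ \emph{hidden} alternatives. They share one uniformly drawn source from each block, and have independent uniform signs.
\end{itemize}
Ties are broken by independent uniform priorities. Taken alone, each hidden alternative has the same distribution as an ordinary one.

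Call the menu \emph{regular} if its alternatives are distinct, any two ordinary alternatives share at most $\gamma k$ sources, and any two hidden alternatives have payoff correlation at most $1/\ell$. An ordinary pair violates its condition with probability at most $(e/(h\gamma))^{\gamma k}\le2^{-\gamma k}$, where $\gamma k\ge\ell^2/22$. A hidden pair violates its condition with probability at most $e^{-k/(2\ell^2)}\le n^{-3}$, by Hoeffding's inequality. An ordinary and a hidden alternative coincide with probability $(2h)^{-k}$. By a union bound, the menu is regular with probability at least $1/2$.

On a regular menu, (G1), (G3) and (G4) give
\begin{equation}\label{eq:Eu}
1.4\sqrt\ell\le\E u(\theta)\le\sqrt{2\ell},\qquad\Delta=2\,\E u(\theta).
\end{equation}

\subsection{A Planner Who Knows the Menu}

Fix a regular menu. Spend time $\ell$ on each of the $k$ sources shared by the hidden alternatives, and choose the hidden alternative with the highest posterior mean. The posterior means of these $k$ attributes are independent $\N(0,\ell/(1+\ell))$. By (G3), the expected payoff is at least $(1-1/\ell)M(n_1)$. Since $\log n_1\ge\ell-\log(2Q\ell)\ge\ell/2$, fact (G4) and \eqref{eq:Eu} give
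\[
R^*(T)\le\sqrt{2\ell}-(1-1/\ell)M(n_1)\le C\,\frac{\log(Q\ell)}{\sqrt\ell}\le C\,\frac{\log(Q\ell)}{\ell}\,\Delta .
\]

\subsection{Queries Miss the Hidden Group}

Let the \emph{reference run} be the run of the method on the ordinary alternatives alone, with the same state, noise and randomization. Let $B$ be the event that some hidden alternative would have displaced the answer to some query of this run. Outside $B$, the actual run and the reference run coincide.

We bound $\Prob(B)$ by an exchangeability argument, as in \citet{GartnerWelzl}. Add one hidden alternative to the ordinary ones, and run the method on this list. The added alternative is returned at some point exactly when it would have displaced an answer in the reference run. The list consists of $n_0+1$ independent and identically distributed alternatives, at most $Q$ of which are ever returned. So this event has probability at most $Q/(n_0+1)$. A union bound gives $\Prob(B)\le n_1Q/(n_0+1)\le2/\ell$.

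Hence there is a regular menu, with a tie-breaking order, given which $\Prob(B)\le4/\ell$. Fix it from now on.

\subsection{The Ordinary Group Is Hard to Learn}

Consider the reference run, extended if necessary to time $sT$. For an ordinary alternative $a$, the martingale $Y_a(t)=\alpha_a'm_t$ has quadratic variation
\[
\langle Y_a\rangle_t=\frac1k\sum_{i\text{ used by }a}x_i(t)\le1,\qquad x_i(t)=\frac{q_i(t)}{1+q_i(t)} .
\]
Call $a$ \emph{examined} if $\langle Y_a\rangle_{sT}\ge1/8$. Suppose that $N$ alternatives are examined, and that $N_i$ of them use source $i$. Regularity gives $\sum_iN_i^2\le Nk+N^2\gamma k$, while $\sum_ix_i(sT)^2\le sT=sk\ell$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac{Nk}{8}\Big)^2\le\Big(\sum_ix_i(sT)N_i\Big)^2\le sk^2\ell\,(N+\gamma N^2).
\]
Since $s\ell\gamma=1/128$, it follows that $N\le128s\ell$ on every path.

Let $\tau_a$ be the first time that $\langle Y_a\rangle$ reaches $1/8$, capped at $sT$. The exponential martingale gives $\E e^{yY_a(\tau_a)}\le e^{y^2/16}$. By (G1), $\E\max_aY_a(\tau_a)\le\sqrt\ell/2$.

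The remainder $D_a=Y_a(sT)-Y_a(\tau_a)$ vanishes unless $\tau_a<sT$, in which case $a$ is examined. Also $\E[e^{yD_a}\mid\F_{\tau_a}]\le e^{y^2/2}$. Thus, for $y>0$,
\[
\E e^{y\max_aD_a}\le1+e^{y^2/2}\sum_a\Prob(\tau_a<sT)\le129s\ell\,e^{y^2/2}.
\]
Applying Jensen's inequality and optimizing over $y$ gives $\E\max_aD_a\le\sqrt{2\log(129s\ell)}$. This is at most $\sqrt\ell/4$ because $s\le n^{1/100}$. So the choice $\hat a_0$ of the reference run has expected payoff at most $\E\max_aY_a(sT)\le\frac34\sqrt\ell$.

The method's actual regret is at least
\[
\E\big[\one_{B^c}(u-v_{\hat a_0})\big]\ge\E u-\E v_{\hat a_0}-2\,\E\Big[\one_B\max_a|v_a|\Big],
\]
where the maximum is now over the whole menu. By (G1) and (G2), $\E\max_a|v_a|^2\le2\log(2n)+1$. Since $\Prob(B)\le4/\ell$, the last term is bounded by a universal constant. By \eqref{eq:Eu}, the regret is at least $0.65\sqrt\ell-C\ge\sqrt\ell/2\ge\Delta/6$. \qed

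\section{Proofs for the Applications}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Fix a plan $\pi$ with $\E\tau<\infty$, and take $r_t$ and $\hat\tau$ from Appendix~\ref{appx:uniform}. Let $\tau_c=\inf\{t:\bar\lambda(t)\le c\}$. Before $\tau_c$ we have $\sum_i\beta_i\lambda_i\ge c/2$. Lemma~\ref{lem:phi}(c) and $\Phi\ge0$ then give
\[
\frac c2\,\E(\tau_c-\hat\tau)_+\le\E\int_{\hat\tau}^\infty\sum_i\beta_i\lambda_i\,dt\le\E\Phi_{\hat\tau}.
\]
Integrating \eqref{eq:tail} gives $\E\hat\tau\le8\Lambda\log(1/\delta)\E\tau$. Together with \eqref{eq:regret}, this yields
\[
c\,\E\tau_c\le8\Lambda\log(1/\delta)\,c\,\E\tau+4\Lambda R(\pi)+22\delta\Delta .
\]
In particular, $\tau_c$ is almost surely finite.

Let $\bar t$ be the expected duration of $\pi$ when $\theta$ is drawn from the belief held at $\tau_c$. Then $\E\bar t=\E\tau$. By Markov's inequality, Proposition~\ref{prop:key} applies at that belief with $T=2\bar t$. Since $\bar\lambda(\tau_c)\le c$,
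\[
\E\Phi_{\tau_c}\le\Lambda\,\E[r_{\tau_c}+2c\bar t\,]+5\delta\Delta=\Lambda R(\pi)+2\Lambda c\,\E\tau+5\delta\Delta .
\]
Adding the last two displays bounds the policy's loss by $10\Lambda\log(1/\delta)(R(\pi)+c\,\E\tau)+27\delta\Delta$. Take the infimum over $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:discrete}]
One observation of source $i$ lowers $P$ by $Pe_ie_i'P/(1+P_{ii})$, where $e_i$ is the $i$-th coordinate vector. By Lemma~\ref{lem:phi}(b), it lowers $\Phi$ in expectation by $\lambda_i/(1+P_{ii})$. The chosen source therefore lowers $\Phi$ in expectation by at least $\bar\lambda/(1+\kappa)$.

Fix a plan $\pi$ with $\tau\le T$, and let $y=\Lambda R(\pi)+5\delta\Delta$. Apply Proposition~\ref{prop:key} at the belief after $j$ observations and take expectations. This gives $\Lambda T\,\E\bar\lambda\ge\E\Phi_j-y$. Thus \eqref{eq:recursion} holds with $(1+\kappa)\Lambda T$ in place of $\Lambda$ in the contraction factor. Iterate, and take the infimum over $\pi$.
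\end{proof}

\end{document}
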